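\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\mc}{\mathcal}
\newcommand{\eps}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\inner}[2]{\langle #1,#2\rangle}
\newcommand{\op}[1]{\lVert #1\rVert_{\mathrm{op}}}
\newcommand{\hs}[1]{\lVert #1\rVert_{\mathrm{HS}}}
\newcommand{\Sph}{S^{n-1}}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\err}{err}

\title{Orthonormal bases with Gaussian tails for isotropic convex bodies}
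\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be uniformly distributed on an isotropic convex body $K\subset\R^n$. We prove that $\R^n$ has an orthonormal basis $\Theta$ such that every $\theta\in\Theta$ satisfies
\[
c\sqrt p\,L_K\le\left(\E|\inner{X}{\theta}|^p\right)^{1/p}\le C\sqrt p\,L_K,
\]
from above for all $p\ge1$ and from below for $1\le p\le n$, with absolute constants $c,C>0$. This was conjectured by Letwin and Mikulincer. The basis is obtained by a small correction of a random one. It can also be chosen so that the logarithmic Laplace transforms of all $n$ coordinates of $X/L_K$ equal $(1\pm\eps)\lambda^2/2$ for $|\lambda|\le c_\eps\sqrt n$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:1}

Let $K\subset\R^n$ be a centered convex body of volume one, and let $X$ be uniformly distributed on $K$. The tails of a marginal $\inner{X}{\theta}$ are always at most exponential, and V.~Milman asked whether some marginal has Gaussian tails with a constant independent of the dimension. Letwin and Mikulincer \cite{LM26} recently showed that it does. They found $9n/10$ orthonormal directions whose moments up to order $n$ are comparable to those of a Gaussian. They also conjectured \cite[Conjecture~4.1]{LM26} that when $K$ is isotropic, meaning that $\Cov(X)=L_K^2 I$, one can find $n$ such directions. Our first result proves this conjecture.

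\begin{theorem}\label{thm:1.1}
There are absolute constants $c,C>0$ with the following property. If $X$ is uniformly distributed on an isotropic convex body $K\subset\R^n$, then there is an orthonormal basis $\Theta$ of $\R^n$ such that every $\theta\in\Theta$ satisfies
\begin{equation}\label{eq:1.1}
c\sqrt p\,L_K\le\left(\E|\inner{X}{\theta}|^p\right)^{1/p}\le C\sqrt p\,L_K .
\end{equation}
The upper bound is valid for all $p\ge1$, and the lower bound for $1\le p\le n$.
\end{theorem}

In particular, by \eqref{eq:2.4} below, $K$ is contained in a cube of side $C\sqrt n\,L_K$. Isotropy cannot be dropped: in an arbitrary position, every orthonormal basis may contain a direction with subgaussian constant of order $\sqrt n$ (Proposition~\ref{prop:6.1}).

Before \cite{LM26}, a single subgaussian direction was known to exist up to logarithmic factors \cite{Kla08,GPP07,GPV11}. Lower tail estimates were obtained in \cite{Pao12,Kla17}. For a full basis, the best previous result is due to Giannopoulos, Pafis and Tziotziou \cite{GPT26}. Using Bizeul's mean width estimate \cite{Biz26}, they proved the upper bound in \eqref{eq:1.1} with $C\sqrt{\log(en)}$ in place of $C$. They also constructed a basis whose $k$-th vector has constant $C\sqrt{n/(n-k+1)}$, and they settled the conjecture for unconditional bodies.

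The basis with constant $C\sqrt{\log(en)}$ is a random one, and for the cross-polytope a random basis does no better. We show that a small perturbation of a random basis removes the logarithm. From here on, a random vector is called isotropic if it is centered with identity covariance.

\begin{theorem}\label{thm:1.2}
Let $X$ be an isotropic log-concave random vector in $\R^n$, let $0<\eta\le c$, and let $U_0$ be Haar distributed on $O(n)$. With probability at least $\max\{1/2,\,1-Ce^{-c\eta^2n}\}$ there is $U\in O(n)$ with $\op{U-U_0}\le\eta$ such that every column $\theta$ of $U$ satisfies
\[
c\sqrt p\le\left(\E|\inner{X}{\theta}|^p\right)^{1/p}\le C\log(1/\eta)\sqrt p\qquad\text{for all }1\le p\le n .
\]
\end{theorem}

Both theorems compare the marginals to a Gaussian up to constant factors. On the scale of the Laplace transform, these factors can be brought arbitrarily close to one.

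\begin{theorem}\label{thm:1.3}
For every $\eps>0$ there is $c_\eps>0$ such that, for every isotropic log-concave random vector $X$ in $\R^n$, there is an orthonormal basis $\Theta$ of $\R^n$ with
\[
(1-\eps)\frac{\lambda^2}{2}\le\log\E e^{\lambda\inner{X}{\theta}}\le(1+\eps)\frac{\lambda^2}{2}
\qquad\text{for all }\theta\in\Theta\text{ and }|\lambda|\le c_\eps\sqrt n .
\]
\end{theorem}

The order $\sqrt n$ of the range is optimal. The Euclidean ball shows this for the lower bound, and the product exponential measure shows it for the upper bound. Theorem~\ref{thm:1.3} may be viewed as a large deviation counterpart of the central limit theorem for convex bodies \cite{Kla07}. We are not aware of an earlier proof of it even for one direction.

\subsection{Overview of the proof}\label{subsec:1.1}
The constructions in \cite{LM26} choose one vector at a time, and so they have no control over the last few vectors. We work with the whole matrix at once. Call a vector \emph{good} if its moments satisfy the desired upper bounds.

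First, we build a Lipschitz map that sends a standard Gaussian vector $G$ to a good vector, and whose error is a small constant in \emph{every} direction. The map comes from the conditional expectation $\E[G\mid G+N]$, where $N$ is a weighted sum of independent copies of $X$. There is one copy for each dyadic value of $p$, the scales used in \cite{GPV11,LM26}. This sum takes over the role played by the Gaussian correlation inequality in \cite{LM26}. Conditioning on a noisy observation is the mechanism of Eldan's stochastic localization \cite{Eld13}. It was applied to mean norms and mean widths in \cite{EL14,Biz26,PP26}. In particular, Paouris and Pathak \cite{PP26} use a closely related vector to produce points of a polar body.

Second, we make the error exponentially small by the polynomial argument from Pisier's bound on the $K$-convexity constant \cite[Chapter~2]{Pis89}. It follows that a normalized Gaussian matrix is within $\eta$, in operator norm, of a matrix whose columns are good up to a factor $\log(1/\eta)$.

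Third, suppose that a matrix $M$ with good columns is within $\beta$ of $O(n)$. We construct a random orthogonal matrix whose mean is almost a multiple of $M$, and whose fluctuation is dominated by a normalized Gaussian matrix times $\sqrt\beta$. By the second step, this fluctuation is within $\beta^{3/2}$ of a matrix whose columns have size $\sqrt\beta\log(1/\beta)$. Thus the distance to $O(n)$ drops, at a summable cost, and we iterate. Cancelling an error of size $\beta$ by the quadratic term of a perturbation of size $\sqrt\beta$ is an idea familiar from Nash's embedding theorem \cite{Nas54}. The second and third steps apply to general norms.

The lower bounds hold throughout a neighborhood of a random direction, so they survive the correction.

\subsection{Conventions}\label{subsec:1.2}
The letters $c,C,C_1,\dots$ stand for positive absolute constants, not necessarily the same at each occurrence. A subscript $\eps$ indicates dependence on $\eps$. We write $G$ for a standard Gaussian vector in $\R^n$, $\gamma$ for its density, and $\Gamma$ for an $n\times n$ matrix of independent standard Gaussians. They are independent of $X$ and its copies. Relative entropy is denoted by $\Ent(\nu\mid\mu)$.

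\section{Preliminaries}\label{sec:2}

\subsection{Log-concave random vectors}\label{subsec:2.1}
For a centered log-concave random vector $X$ in $\R^n$, set
\[
\|y\|_{X,p}=\left(\E|\inner{X}{y}|^p\right)^{1/p},\qquad
\|y\|_X=\sup_{1\le p\le n}\frac{\|y\|_{X,p}}{\sqrt p},\qquad
\Lambda(y)=\log\E e^{\inner{X}{y}} .
\]
The function $\Lambda$ is convex, and it is nonnegative and nondecreasing along rays from the origin. By the standard moment comparison \cite{BGVV14},
\begin{equation}\label{eq:2.1}
\|y\|_{X,p}\le\|y\|_{X,q}\le C\,\frac qp\,\|y\|_{X,p}\qquad(1\le p\le q).
\end{equation}
Up to a constant, the supremum defining $\|y\|_X$ may therefore be restricted to $\mc D=\{2^j: j\ge0,\ 2^j\le n\}$. For isotropic $X$, expanding the exponential and using \eqref{eq:2.1} gives
\begin{align}
|\Lambda(\lambda\theta)-\lambda^2/2|&\le C|\lambda|^3&&\text{if }\theta\in\Sph,\ |\lambda|\le c,\label{eq:2.2}\\
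\Lambda(\lambda y)&\le C\lambda^2&&\text{if }\|y\|_X\le1,\ |\lambda|\le c\sqrt n .\label{eq:2.3}
\end{align}
If $X$ is uniform on a convex body $K$, then (see the proof of \cite[Proposition~3.6]{LM26})
\begin{equation}\label{eq:2.4}
\max_{x\in K}|\inner{x}{y}|\le C\|y\|_{X,n}.
\end{equation}

We rely on three deep results. The third is needed only for Theorem~\ref{thm:1.3}.

\begin{proposition}\label{prop:2.1}
\leavevmode
\begin{enumerate}
\item[(a)] \textnormal{(Slicing, \cite{KL25}.)} Every log-concave probability density $g$ on $\R^d$ satisfies $\|g\|_\infty(\det\Cov g)^{1/2}\le C^d$.
\item[(b)] \textnormal{(Guan, \cite{Gua24}.)} If $X$ is isotropic and log-concave in $\R^n$ and $t>0$, then $\E\big|\E[X\mid G+tX]\big|^2\le Ct^2n$.
\item[(c)] \textnormal{(\cite{CK26,Let26,Biz26}; see \cite[Theorem~2]{KL26}.)} If $X$ is isotropic and log-concave, then $\hs{\E[\inner{X}{y}XX^\top]}\le\sqrt8\,|y|$ for all $y$.
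\end{enumerate}
\end{proposition}

Guan's bound is usually stated as $\E\tr A_s^2\le Cn$, where $A_s=\Cov(X\mid G+\sqrt sX)$ and $X$ is compactly supported. The expectation in (b) equals $n-\E\tr A_{t^2}=\int_0^{t^2}\E\tr A_s^2\,ds$. The support assumption is removed by truncation and Fatou's lemma.

\subsection{Gaussian comparison inequalities}\label{subsec:2.2}
Let $\mc N$ be a norm on a Euclidean space, and let $g,g'$ be independent standard Gaussian vectors in that space. If $\op{A}\le L$, then $Lg$ is distributed as $Ag$ plus an independent centered Gaussian. Jensen's inequality then gives
\begin{equation}\label{eq:2.5}
\E\,\mc N(Ag)\le L\,\E\,\mc N(g).
\end{equation}
If $F$ is a smooth $L$-Lipschitz map of the space to itself, then the Maurey--Pisier inequality \cite[Theorem~2.2]{Pis86} and \eqref{eq:2.5} give
\begin{equation}\label{eq:2.6}
\E\,\mc N\big(F(g)-\E F(g)\big)\le\frac\pi2\,\E\,\mc N\big(DF(g)g'\big)\le\frac\pi2\,L\,\E\,\mc N(g).
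\end{equation}

Let $\Gamma_k$ consist of $k$ columns of $\Gamma$, and write $\Gamma_k=W_k(\Gamma_k^\top\Gamma_k)^{1/2}$. The two factors are independent, and $W_k$ is distributed as $k$ columns of a Haar orthogonal matrix. By rotation invariance the second factor has a scalar mean, so
\begin{equation}\label{eq:2.7}
\E[\Gamma_k\mid W_k]=a_{n,k}W_k,\qquad\text{where}\quad a_{n,k}\ge\max\{c\sqrt n,\ \sqrt n-\sqrt k\}.
\end{equation}
The first lower bound follows from $\tr(\Gamma_k^\top\Gamma_k)^{1/2}\ge\hs{\Gamma_k}^2/\op{\Gamma_k}$. The second is Gordon's bound on the expected smallest singular value. For this bound, and for the concentration inequalities used below, see \cite{Ver18}.

\subsection{Odd contractions and Gaussian smoothing}\label{subsec:2.3}
An \emph{odd contraction} is an odd $1$-Lipschitz map $\Phi:\R^n\to\R^n$. We measure its distance from the identity by
\[
\err(\Phi)=\sup_{u\in\Sph}\left(\E\inner{G-\Phi(G)}{u}^2\right)^{1/2}.
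\]

\begin{lemma}\label{lem:2.2}
Let $\Phi$ be an odd contraction, and let $\mc S$ be a closed symmetric convex set with $\PP(\Phi(G)\notin\mc S)\le\delta$. Then there is an odd contraction with values in $\mc S$ and error at most $\err(\Phi)+C\delta^{1/4}$.
\end{lemma}

\begin{proof}
Take $\pi\circ\Phi$, where $\pi$ is the nearest point map onto $\mc S$. Both $\pi$ and $I-\pi$ are odd contractions, and hence so is $h=(I-\pi)\circ\Phi$. For $u\in\Sph$, Gaussian concentration gives $\E\inner{h(G)}{u}^4\le C$. Since $\PP(h(G)\ne0)\le\delta$, the Cauchy--Schwarz inequality gives $\E\inner{h(G)}{u}^2\le C\sqrt\delta$.
\end{proof}

Let $N$ be a log-concave random vector independent of $G$. Let $\rho_N$ be the density of $G+N$, and put $V_N=-\log\rho_N$. The function $V_N$ is smooth, and it is convex by Pr\'ekopa's theorem. Differentiation gives
\[
\nabla V_N(z)=\E[G\mid G+N=z],\qquad\nabla^2V_N(z)=I-\Cov(G\mid G+N=z).
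\]
Thus $0\preceq\nabla^2V_N\preceq I$, and $\nabla V_N$ is $1$-Lipschitz.

\begin{lemma}\label{lem:2.3}
Let $N=\sum_jN_j$ be a finite sum of independent log-concave random vectors. Suppose that $N$ is symmetric and $\Cov(N)\preceq\tau^2I$. Then $\Phi(x)=\E\nabla V_N(x+N)$ is an odd contraction with $\err(\Phi)\le\tau$. Moreover, for every $j$ and every convex $f:\R^n\to[0,\infty)$,
\begin{equation}\label{eq:2.8}
\E f(\Phi(G))\le\E f\big(\nabla V_{N_j}(G+N_j)\big).
\end{equation}
\end{lemma}

\begin{proof}
Since $V_N$ is even and $N$ is symmetric, $\Phi$ is an odd contraction. Put $Z=G+N$ and $Y=\E[G\mid Z]$, so that $\Phi(G)=\E[Y\mid G]$. As $Y$ is the best predictor of $G$ given $Z$, for $u\in\Sph$ we have
\[
\E\inner{G-\Phi(G)}{u}^2\le\E\inner{G-Y}{u}^2\le\E\inner{G-Z}{u}^2\le\tau^2 .
\]
Let $Y_j=\nabla V_{N_j}(G+N_j)$. By independence, $Y_j=\E[G\mid G+N_j,\,N-N_j]$, and therefore $Y=\E[Y_j\mid Z]$. Two applications of Jensen's inequality give \eqref{eq:2.8}.
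\end{proof}

For isotropic log-concave $X$ and $t>0$, define $\ell_t=\log(\rho_{tX}/\gamma)$.

\begin{lemma}\label{lem:2.4}
One has $\E\,\ell_t(G+tX)_+\le C(t^4n+t^2\sqrt n)$.
\end{lemma}

\begin{proof}
We have $\nabla\ell_t(z)=t\,\E[X\mid G+tX=z]$. By the Gaussian logarithmic Sobolev inequality and Proposition~\ref{prop:2.1}(b), the relative entropy $h=\E\,\ell_t(G+tX)$ is at most $Ct^4n$. The negative part of $\ell_t(G+tX)$ has mean at most $\int(\gamma-\rho_{tX})_+$. This is at most $\sqrt{h/2}$ by Pinsker's inequality.
\end{proof}

\subsection{A random matrix estimate}\label{subsec:2.4}
The next lemma turns a small error in every direction into a small operator norm. Much more precise results of this type are known, see \cite{Tik18}. A standard decoupling argument gives what we need.

\begin{lemma}\label{lem:2.5}
Let $h$ be an odd contraction with $\E\inner{h(G)}{u}^2\le\sigma^2\le1$ for all $u\in\Sph$. Let $R$ be the matrix obtained by applying $h$ to each column of $\Gamma$. Then $\E\op{R}\le C\sigma^{1/8}\sqrt n$.
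\end{lemma}

\begin{proof}
We have $\E\hs{R}^2\le\sigma^2n^2$, which settles the case $\sigma\le1/n$. Assume $\sigma>1/n$ and put $k=\lceil\sigma n\rceil\le2\sigma n$.

The columns $\xi_j$ of $R$ are independent, and their marginals in unit directions are subgaussian with an absolute constant. Let $P$ be a fixed orthogonal projection of rank $d$. Apply Bernstein's inequality to $\sum_j\inner{\xi_j}{u}^2$, for $u$ in a $1/4$-net of size $9^d$ of the unit sphere in the range of $P$. This gives $\E\op{P(RR^\top-\E RR^\top)P}\le C\sqrt{dn}$, and hence
\begin{equation}\label{eq:2.9}
\E\op{PR}^2\le\sigma^2n+C\sqrt{dn}.
\end{equation}
In particular $\E\op{R}^2\le Cn$.

We bound the diagonal and off-diagonal parts of $R^\top R$ separately. Gaussian concentration for the $1$-Lipschitz function $|h|$ gives
\[
\E\max_j|\xi_j|^2\le2\sigma^2n+C\log(2n)\le C\sigma^{1/4}n .
\]
The off-diagonal part equals $4\,\E_J[P_JR^\top RP_{J^c}]$, where $J$ is a uniformly random set of coordinates and $P_J$ is the coordinate projection. The columns in $J$ are independent of those in $J^c$. Therefore the expected norm of this part is at most $4\,\E\op{\tilde R^\top R}$, where $\tilde R$ is an independent copy of $R$. Let $P$ project onto the top $k$ left singular vectors of $\tilde R$. Then
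\[
\op{\tilde R^\top R}\le\op{\tilde R}\op{PR}+k^{-1/2}\hs{\tilde R}\op{R}.
\]
Conditioning on $\tilde R$ and using \eqref{eq:2.9}, we obtain
\[
\E\op{\tilde R^\top R}\le C\sqrt n\,\big(\sigma^2n+C\sqrt{kn}\big)^{1/2}+Ck^{-1/2}\sigma n^{3/2}\le C\sigma^{1/4}n .
\]
Thus $\E\op{R}^2\le C\sigma^{1/4}n$.
\end{proof}

\section{Correcting an orthogonal matrix}\label{sec:3}

Call a norm $\|\cdot\|$ on $\R^n$ \emph{admissible} if there is an odd contraction $\Phi$ with
\[
\err(\Phi)\le\tfrac12\qquad\text{and}\qquad\E\|\Phi(G)\|\le\sqrt n .
\]
In this section $n\ge3$ and $\|\cdot\|$ is a fixed admissible norm. For an $n\times n$ matrix $A$, write $[A]=\max_j\|Ae_j\|$. For $0<\eta\le1/2$, define a norm on matrices by
\[
\mc K_\eta(A)=\min_M\left\{\frac{[M]}{\log(1/\eta)}+\frac{\op{A-M}}{\eta}\right\}.
\]

\subsection{Approximating a Gaussian matrix}\label{subsec:3.1}

\begin{proposition}\label{prop:3.1}
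For every $0<\eta\le1/2$ one has $\E\,\mc K_\eta(\Gamma)\le C\sqrt n$.
\end{proposition}

\begin{proof}
By Markov's inequality and Lemma~\ref{lem:2.2}, there is an odd contraction $\Phi$ with $\err(\Phi)\le3/4$ and $\|\Phi(x)\|\le C\sqrt n$ for all $x$. The matrix $T=\E[\Phi(G)G^\top]$ satisfies $\op{I-T}\le3/4$. Hence $\op{T}\le2$ and $\op{T^{-1}}\le4$.

Let $m\ge1$ be an integer. Bernstein's inequality for polynomials says that $|P'(0)|\le2m\max_{|r|\le1/2}|P(r)|$ whenever $\deg P\le m$. By the Hahn--Banach theorem, there is a signed measure $\omega$ on $[-1/2,1/2]$, of total variation at most $2m$, with $\int P\,d\omega=P'(0)$ for all such $P$. Following Pisier, define
\[
\Phi_m(x)=\int\E\,\Phi\big(rx+\sqrt{1-r^2}\,G\big)\,d\omega(r).
\]
This map is odd and $m$-Lipschitz, and $\|\Phi_m(x)\|\le Cm\sqrt n$ for all $x$.

By Mehler's formula, the degree $k$ Hermite component of $\Phi_m$ is that of $\Phi$ multiplied by $\int r^k\,d\omega$. This multiplier equals $1$ for $k=1$ and vanishes for the other $k\le m$. For $k>m$ its modulus is at most $m2^{-m}$. The degree one component of $\Phi$ is $x\mapsto Tx$. Hence $h(x)=Tx-\Phi_m(x)$ is odd and $3m$-Lipschitz, and for $u\in\Sph$,
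\[
\E\inner{h(G)}{u}^2\le m^24^{-m}\,\E\inner{\Phi(G)}{u}^2\le m^24^{-m}.
\]
The last step is the Gaussian Poincar\'e inequality.

Apply $\Phi_m$ and $h$ to the columns of $\Gamma$, and use Lemma~\ref{lem:2.5} for $h/(3m)$. We get $T\Gamma=M+R$ with
\[
[M]\le Cm\sqrt n,\qquad\E\op{R}\le Cm2^{-m/8}\sqrt n .
\]
Choose $m\le C\log(1/\eta)$ such that $m2^{-m/8}\le\eta$. Then $\E\,\mc K_\eta(T\Gamma)\le C\sqrt n$. Finally, \eqref{eq:2.5} for the norm $A\mapsto\mc K_\eta(TA)$ gives $\E\,\mc K_\eta(\Gamma)\le4\,\E\,\mc K_\eta(T\Gamma)$.
\end{proof}

\subsection{One correction step}\label{subsec:3.2}

\begin{lemma}\label{lem:3.2}
There is an absolute constant $\beta_0>0$ such that the following holds. Let $U\in O(n)$, let $0<\beta\le\beta_0$, and let $M$ be a matrix with $\op{U-M}\le\beta$. Then there are $U'\in O(n)$, $\kappa\in[0,1]$ and a matrix $\Delta$ such that $M'=(1-\kappa)M+\Delta$ satisfies
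\[
\op{U'-M'}\le\beta/2,\qquad\op{U'-U}\le C\sqrt\beta,\qquad[\Delta]\le C\sqrt\beta\log(1/\beta).
\]
\end{lemma}

\begin{proof}
Write $M=U(I+Q)$, so that $\op{Q}\le\beta$. Let $Q_s$ and $Q_a$ be the symmetric and antisymmetric parts of $Q$. Put
\[
D=\frac{2n}{n-2}(\beta I-Q_s),\qquad S=\frac{D^{1/2}\Gamma-\Gamma^\top D^{1/2}}{\sqrt n},\qquad U'=Ue^{Q_a+S}.
\]
Here $0\preceq D\preceq12\beta I$. The matrix $A=Q_a+S$ is antisymmetric, so $U'$ is orthogonal. Also $\E\op{A}^3\le C\beta^{3/2}$.

We first compute the mean of $U'$. For a fixed matrix $B$ we have $\E\,\Gamma B\Gamma=B^\top$ and $\E\,\Gamma^\top B\Gamma=(\tr B)I$. Therefore
\[
\tfrac12\,\E S^2=-\frac{n-2}{2n}D-\frac{\tr D}{2n}I=Q_s-\kappa I,\qquad\text{where}\quad\kappa=\beta+\frac{\tr D}{2n}\in[\beta,7\beta].
\]
Since $\E S=0$, it follows that $\E(I+A+A^2/2)=I+Q-\kappa I+Q_a^2/2$. For antisymmetric $A$ one has $\op{e^A-I-A-A^2/2}\le\op{A}^3/6$. The terms $Q_a^2$ and $\kappa Q$ have norm at most $7\beta^2$. We conclude that
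\begin{equation}\label{eq:3.1}
\op{\E U'-(1-\kappa)M}\le C\beta^{3/2}.
\end{equation}

We next control the fluctuation of $U'$. For antisymmetric $A$ and $B$, the identity
\[
e^A-e^B=\int_0^1e^{rA}(A-B)e^{(1-r)B}\,dr
\]
shows that the exponential is $1$-Lipschitz on antisymmetric matrices, in both the Hilbert--Schmidt and the operator norm. Hence $\E\op{U'-U}\le C\sqrt\beta$. Also, $\Gamma\mapsto U'$ is $C\sqrt{\beta/n}$-Lipschitz in the Hilbert--Schmidt norm. By \eqref{eq:2.6} and Proposition~\ref{prop:3.1},
\[
\E\,\mc K_\beta(U'-\E U')\le C\sqrt\beta .
\]

Fix an outcome for which $\mc K_\beta(U'-\E U')+\op{U'-U}\le C\sqrt\beta$. Then $U'-\E U'=\Delta+R$ with $[\Delta]\le C\sqrt\beta\log(1/\beta)$ and $\op{R}\le C\beta^{3/2}$. Together with \eqref{eq:3.1}, this gives $\op{U'-M'}\le C\beta^{3/2}$. This is at most $\beta/2$ if $\beta_0$ is small enough.
\end{proof}

\subsection{Iterating the correction}\label{subsec:3.3}

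\begin{proposition}\label{prop:3.3}
Let $U_0\in O(n)$, and suppose that $\op{U_0-M_0}\le\beta$ with $0<\beta\le\beta_0$. Then there are $U\in O(n)$ and $\alpha\in[0,1]$ such that
\[
\op{U-U_0}\le C\sqrt\beta\qquad\text{and}\qquad[U-\alpha M_0]\le C\sqrt\beta\log(1/\beta).
\]
\end{proposition}

\begin{proof}
Repeated use of Lemma~\ref{lem:3.2} produces pairs $(U_j,M_j)$ with $\op{U_j-M_j}\le2^{-j}\beta$. We have $M_j=\alpha_jM_0+\Delta_j$, where $(\alpha_j)$ is a nonincreasing sequence in $[0,1]$ and
\[
[\Delta_j]\le C\sum_{i\ge0}\sqrt{2^{-i}\beta}\,\log(2^i/\beta)\le C\sqrt\beta\log(1/\beta).
\]
Moreover $\sum_j\op{U_{j+1}-U_j}\le C\sqrt\beta$. Thus $U_j$ and $M_j$ converge to the same orthogonal matrix $U$, and we take $\alpha=\lim\alpha_j$.
\end{proof}

\begin{theorem}\label{thm:3.4}
Let $\|\cdot\|$ be an admissible norm on $\R^n$, $n\ge3$. Let $0<\eta\le1/2$, and let $U_0$ be Haar distributed on $O(n)$. With probability at least $\max\{3/4,\,1-Ce^{-c\eta^2n}\}$ there is $U\in O(n)$ with $\op{U-U_0}\le\eta$ and $\max_j\|Ue_j\|\le C\log(1/\eta)$.
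\end{theorem}

\begin{proof}
Let $\delta=c_1\eta^2$, with $c_1$ small. By \eqref{eq:2.7} with $k=n$, Jensen's inequality and Proposition~\ref{prop:3.1}, we have $\E\,\mc K_\delta(U_0)\le C$. So with probability at least $3/4$ there is $M_0$ with $[M_0]\le C\log(1/\delta)$ and $\op{U_0-M_0}\le C\delta$. Proposition~\ref{prop:3.3} then yields an element of
\[
\mc U=\{U\in O(n):[U]\le C_1\log(1/\eta)\}
\]
at distance at most $\eta/2$ from $U_0$.

The operator norm distance to $\mc U$ is $1$-Lipschitz in the Hilbert--Schmidt metric. It has the same law on the two components of $O(n)$, because $\mc U$ is invariant under changing the sign of a column. Its median is at most $\eta/2$. By concentration on $SO(n)$, it exceeds $\eta$ with probability at most $Ce^{-c\eta^2n}$.
\end{proof}

\section{\texorpdfstring{Proof of Theorems~\ref{thm:1.1} and~\ref{thm:1.2}}{Proof of Theorems 1.1 and 1.2}}\label{sec:4}

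In this section and the next, $X$ is an isotropic log-concave random vector in $\R^n$ with law $\mu$.

\subsection{An estimate at one scale}\label{subsec:4.1}
We begin by testing the gradient of $V_{tX}$ against barycenters of other measures.

\begin{lemma}\label{lem:4.1}
Let $\nu$ be a probability measure with a bounded density with respect to $\mu$. Let $b$ be its barycenter, and let $s_1,\dots,s_n$ be the eigenvalues of its covariance matrix. Then for all $t>0$, $z\in\R^n$ and $J\subset\{1,\dots,n\}$,
\[
t\inner{\nabla V_{tX}(z)}{b}\le\Ent(\nu\mid\mu)+\sum_{i\in J}\log(1+t^2s_i)+\frac{t^2}{2}\sum_{i\notin J}s_i+\ell_t(z).
\]
\end{lemma}

\begin{proof}
Write $V=V_{tX}$. Let $\pi$ be a probability measure with barycenter $b_\pi$ and finite variance $v_\pi=\int|x-b_\pi|^2\,d\pi$. By the Gibbs variational principle,
\[
V(z+tb_\pi)=-\log\int\gamma\big(z-t(x-b_\pi)\big)\,d\mu(x)\le\Ent(\pi\mid\mu)-\log\gamma(z)+\frac{t^2v_\pi}{2}.
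\]
Since $V$ is convex and $V(z)=-\log\gamma(z)-\ell_t(z)$, we obtain
\begin{equation}\label{eq:4.1}
t\inner{\nabla V(z)}{b_\pi}\le V(z+tb_\pi)-V(z)\le\Ent(\pi\mid\mu)+\frac{t^2v_\pi}{2}+\ell_t(z).
\end{equation}

Let $X'$ have law $\nu$ and be independent of $G$. Let $P$ project onto the eigenvectors indexed by $J$. We apply \eqref{eq:4.1} to the conditional law $\pi$ of $X'$ given $Z'=P(G+tX')$, and take expectations. First, $\E b_\pi=b$. Second, $\E\Ent(\pi\mid\mu)-\Ent(\nu\mid\mu)$ is the mutual information between $X'$ and $Z'$. This is at most $\frac12\sum_{i\in J}\log(1+t^2s_i)$, because Gaussians maximize entropy for a given covariance. Third, comparing $b_\pi$ with the best affine predictor of $X'$ from $Z'$ gives
\[
\E v_\pi\le\sum_{i\in J}\frac{s_i}{1+t^2s_i}+\sum_{i\notin J}s_i .
\]
The lemma now follows from $x/(1+x)\le\log(1+x)$.
\end{proof}

\begin{lemma}\label{lem:4.2}
Suppose that $X$ is symmetric. For every integer $p\ge1$, every $0<t\le1$ and every $z\in\R^n$,
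\[
t\,\|\nabla V_{tX}(z)\|_{X,p}\le C(p+t^2n)+2\ell_t(z)_+ .
\]
\end{lemma}

\begin{proof}
Let $y=\nabla V_{tX}(z)$, which we may assume is nonzero. Choose $q>0$ with $\PP(\inner{X}{y}\ge q)=e^{-p}/2$. The tail function of $\inner{X}{y}$ is log-concave and equals $1/2$ at zero. Hence $\PP(|\inner{X}{y}|\ge uq)\le e^{-pu}$ for $u\ge1$, and
\[
\|y\|_{X,p}^p\le q^p\Big(1+\int_0^\infty pu^{p-1}e^{-pu}\,du\Big)\le2q^p .
\]
Let $\nu$ be $\mu$ conditioned on $\{x:\inner{x}{y}\ge q\}$. Then $\nu$ is log-concave, $\nu\le e^{2p}\mu$, and its barycenter satisfies $\inner{y}{b}\ge q\ge\|y\|_{X,p}/2$.

We claim that $\nu$ has few large covariance eigenvalues. Let $f$ and $g$ be the densities of the marginals of $\mu$ and $\nu$ on a subspace of dimension $d$, so that $g\le e^{2p}f$. Since $f$ is isotropic, its entropy is at most that of a standard Gaussian, and so $\|f\|_\infty\ge(2\pi e)^{-d/2}$. Integrating $\sqrt{f(x)f(x_0)}\le f((x+x_0)/2)$ in $x$ and optimizing in $x_0$ gives $\int\sqrt f\le2^d\|f\|_\infty^{-1/2}\le C^d$. Thus
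\[
1=\int g\le\|g\|_\infty^{1/2}\,e^{p}\int\sqrt f\le\|g\|_\infty^{1/2}\,e^pC^d .
\]
By Proposition~\ref{prop:2.1}(a), we get $\det\Cov g\le e^{4p}C_1^d$ with $C_1\ge1$.

Apply this to the span of the eigenvectors indexed by $J=\{i:s_i\ge eC_1\}$. It gives $|J|\le4p$, and
\[
\sum_{i\in J}\log(1+t^2s_i)\le\sum_{i\in J}\log(2s_i)\le4p+|J|\log(2C_1)\le Cp .
\]
We also have $\sum_{i\notin J}s_i\le eC_1n$ and $\Ent(\nu\mid\mu)\le2p$. Lemma~\ref{lem:4.1} finishes the proof.
\end{proof}

\subsection{Combining the scales}\label{subsec:4.2}

\begin{proposition}\label{prop:4.3}
There is an absolute constant $C$ such that the norm $\|\cdot\|_X/C$ is admissible.
\end{proposition}

\begin{proof}
Let $X'$ be an independent copy of $X$. The vector $(X-X')/\sqrt2$ is isotropic and log-concave, and $\|y\|_{X,p}\le\|y\|_{X-X',p}$ by Jensen's inequality. So we may assume that $X$ is symmetric.

Take independent copies $X_p$ of $X$, for $p\in\mc D$, and set
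\[
t_p=\sqrt{\frac{p}{8n}},\qquad N=\sum_{p\in\mc D}t_pX_p .
\]
Then $\Cov(N)\preceq I/4$, so the odd contraction $\Phi$ of Lemma~\ref{lem:2.3} has $\err(\Phi)\le1/2$. Lemma~\ref{lem:4.2} gives
\[
\frac{\|\nabla V_{t_pX}(z)\|_{X,p}}{\sqrt{np}}\le C_1+\frac{6\,\ell_{t_p}(z)_+}{p}.
\]
By \eqref{eq:2.8} and Lemma~\ref{lem:2.4}, it follows that
\[
\E\left(\frac{\|\Phi(G)\|_{X,p}}{\sqrt{np}}-C_1\right)_+\le C\Big(\frac pn+\frac1{\sqrt n}\Big).
\]
The sum of the right side over $p\in\mc D$ is bounded by an absolute constant. Hence $\E\max_{p\in\mc D}\|\Phi(G)\|_{X,p}/\sqrt p\le C\sqrt n$, and \eqref{eq:2.1} gives $\E\|\Phi(G)\|_X\le C\sqrt n$.
\end{proof}

\subsection{Lower bounds near a random basis}\label{subsec:4.3}
The next lemma has the sharp constant, since we use it again in Section~\ref{sec:5}.

\begin{lemma}\label{lem:4.4}
For every $0<\eps\le c$ there is $c_\eps>0$ such that the following holds for $n\ge1/c_\eps$. Let $U_0$ be Haar distributed on $O(n)$. With probability at least $1-\frac14e^{-c_\eps n}$, every $\theta\in\Sph$ at distance at most $c_\eps$ from a column of $U_0$ satisfies
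\[
\Lambda(\lambda\theta)\ge(1-C\eps)\lambda^2/2\qquad\text{for all }|\lambda|\le c_\eps\sqrt n .
\]
\end{lemma}

\begin{proof}
Define $F(y)=\inf_w\{\Lambda(w)+|y-w|^2/\eps\}$. Then $0\le F\le\Lambda$, and $\sqrt F$ is $\eps^{-1/2}$-Lipschitz.

Fix $0<\lambda\le\eps^{3/2}\sqrt n$, and put $t=\lambda/\sqrt n$ and $Z=G+tX$. Let $\pi$ be the conditional law of $X$ given $Z$, and let $a$ be its barycenter. The Gibbs principle gives $\Lambda(w)\ge\inner{w}{a}-\Ent(\pi\mid\mu)$ for every $w$. Hence
\[
F(tZ)\ge t\inner{Z}{a}-\Ent(\pi\mid\mu)-\eps|a|^2/4 .
\]
We have $\E\inner{Z}{a}=\E\inner{Z}{X}=tn$. The mutual information $\E\Ent(\pi\mid\mu)$ is at most $t^2n/2$. Also $\E|a|^2\le Ct^2n$, by Proposition~\ref{prop:2.1}(b). Therefore $\E F(tZ)\ge(1-C\eps)\lambda^2/2$.

The vector $\vartheta=G/|G|$ is uniform on $\Sph$. For $n\ge\eps^{-3}$ we have $\E|tZ-\lambda\vartheta|^2\le t^2(2+t^2n)\le3\eps^3\lambda^2$. By the Lipschitz property,
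\[
\big(\E F(\lambda\vartheta)\big)^{1/2}\ge(1-C\eps)\lambda/\sqrt2 .
\]
Concentration on the sphere now shows that $\sqrt{F(\lambda\vartheta)}\ge(1-C\eps)\lambda/\sqrt2$ outside an event of probability $Ce^{-c\eps^3n}$. Using the Lipschitz property once more, outside that event we have $\Lambda(\lambda\theta)\ge(1-C\eps)\lambda^2/2$ whenever $|\theta-\vartheta|\le\eps^{3/2}$.

Take a union bound over the $2n$ signed columns of $U_0$ and over the values $\lambda=\eps(1+\eps)^j\le\eps^{3/2}\sqrt n$ with $j\ge0$. For large $n$ the total failure probability is at most $\frac14e^{-c_\eps n}$. The remaining values $|\lambda|\ge\eps$ follow from the monotonicity of $\Lambda$ along rays. The values $|\lambda|\le\eps$ are covered by \eqref{eq:2.2}.
\end{proof}

\subsection{Completion of the proof}\label{subsec:4.4}

\begin{proof}[Proof of Theorem~\ref{thm:1.2}]
If $n$ is bounded by an absolute constant, then $U=U_0$ works by \eqref{eq:2.1}. So assume that $n$ is large. Proposition~\ref{prop:4.3} and Theorem~\ref{thm:3.4} provide $U$ with $\op{U-U_0}\le\eta$ whose columns satisfy the upper bound.

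Apply Lemma~\ref{lem:4.4} with a small absolute $\eps$. It gives an absolute constant $\kappa\in(0,1)$ such that, if $\eta\le\kappa$, every column $\theta$ of $U$ satisfies $\Lambda(\lambda\theta)\ge\lambda^2/4$ for $|\lambda|\le\kappa\sqrt n$. The two failure probabilities add up to at most $\min\{1/2,Ce^{-c\eta^2n}\}$.

It remains to pass to moments. For $p\le8/\kappa^2$ we have $\|\theta\|_{X,p}\ge\|\theta\|_{X,1}\ge c$. Let $8/\kappa^2\le p\le n$, and suppose that $\|\theta\|_{X,p}\le\delta\sqrt p$. Take $\lambda=\kappa\sqrt p$ and expand the exponential. We bound the moments of order $k\le p$ by monotonicity, and the others by \eqref{eq:2.1}. This gives
\[
e^{\kappa^2p/4}\le\E e^{\lambda\inner{X}{\theta}}\le e^{\kappa\delta p}+\sum_{k>p}(C\kappa\delta)^k .
\]
If $\delta$ is a small enough absolute constant, the right side is at most $e^{\kappa^2p/8}+1$. This is impossible, since $\kappa^2p\ge8$.
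\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:1.1}]
Apply Theorem~\ref{thm:1.2} to $X/L_K$, with $\eta$ an absolute constant, and let $\Theta$ be the set of columns of $U$. This proves \eqref{eq:1.1} for $1\le p\le n$. For $p>n$, inequality \eqref{eq:2.4} gives $\|\theta\|_{X,p}\le C\|\theta\|_{X,n}\le C\sqrt p\,L_K$.
\end{proof}

\section{\texorpdfstring{Proof of Theorem~\ref{thm:1.3}}{Proof of Theorem 1.3}}\label{sec:5}

It is enough to prove the theorem for small $\eps$, with $C\eps$ in place of $\eps$. We may also assume that $X$ is compactly supported. Indeed, we can condition $X$ on large balls, restore isotropy, and take a convergent subsequence of the resulting bases. The upper bound at $2\lambda$ supplies the uniform integrability needed to pass to the limit at $\lambda$, so we only have to halve $c_\eps$.

\subsection{A sharp estimate at one scale}\label{subsec:5.1}

\begin{lemma}\label{lem:5.1}
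For every $\eps\in(0,1)$ there is $t_\eps>0$ such that, for $0<t\le t_\eps$ and $z\in\R^n$,
\[
\Lambda\Big(\frac{t\,\nabla V_{tX}(z)}{1+\eps}\Big)\le(1+\eps)\frac{t^2n}{2}+\ell_t(z).
\]
\end{lemma}

\begin{proof}
Let $y=t\nabla V_{tX}(z)/(1+\eps)$. For $0\le u\le1$, let $\mu_u$ be the probability measure proportional to $e^{u\inner{y}{x}}d\mu(x)$. It is log-concave. Denote its barycenter by $b_u$ and its covariance by $A_u$. Then $b_0=0$, $A_0=I$, and
\[
\frac{d}{du}\inner{y}{b_u}=\inner{A_uy}{y},\qquad A_u'=\int\inner{x-b_u}{y}\,(x-b_u)(x-b_u)^\top\,d\mu_u(x).
\]
Proposition~\ref{prop:2.1}(c), applied to the isotropic image of $\mu_u$, gives
\[
\hs{A_u^{-1/2}A_u'A_u^{-1/2}}\le\sqrt{8\inner{A_uy}{y}} .
\]
The ordered eigenvalues of $A_u$ are Lipschitz in $u$. For almost every $u$, the derivatives of their logarithms are the diagonal entries of $A_u^{-1/2}A_u'A_u^{-1/2}$ in an eigenbasis of $A_u$. Hence the eigenvalues $s_i$ of $A_1$ satisfy
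\begin{equation}\label{eq:5.1}
\sum_i\log^2s_i\le8\Big(\int_0^1\sqrt{\inner{A_uy}{y}}\,du\Big)^2\le8\inner{y}{b_1}.
\end{equation}

The quantity $\sup_{s\ge1+\eps}\log(1+t^2s)/\log^2s$ tends to zero with $t$, as one sees by treating $s\le1/t$ and $s\ge1/t$ separately. Choose $t_\eps$ so that it is at most $\eps/8$ for $t\le t_\eps$. Apply Lemma~\ref{lem:4.1} with $\nu=\mu_1$ and $J=\{i:s_i\ge1+\eps\}$. By \eqref{eq:5.1},
\[
(1+\eps)\inner{y}{b_1}\le\Ent(\mu_1\mid\mu)+\eps\inner{y}{b_1}+(1+\eps)\frac{t^2n}{2}+\ell_t(z).
\]
The lemma follows, since $\Lambda(y)=\inner{y}{b_1}-\Ent(\mu_1\mid\mu)$.
\end{proof}

\subsection{The initial matrix}\label{subsec:5.2}
We now construct a matrix that is close to a random orthogonal matrix and whose columns satisfy the sharp upper bound.

\begin{lemma}\label{lem:5.2}
Let $0<\eps\le c$ and $\beta>0$. There are $\tau>0$ and $n_0$, depending only on $\eps$ and $\beta$, such that the following holds for $n\ge n_0$. With probability at least $3/4$, a Haar distributed $U_0$ is within $\beta$, in operator norm, of a matrix $M_0$ each of whose columns $v$ satisfies
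\begin{equation}\label{eq:5.2}
\Lambda(\lambda v)\le(1+C\eps)\lambda^2/2\qquad\text{for all }\eps\le|\lambda|\le\tau\sqrt n/2 .
\end{equation}
\end{lemma}

\begin{proof}
Let $\tau\le t_\eps$. Put $t_j=\tau(1+\eps)^{-j}$ for those integers $j\ge0$ with $t_j\sqrt n\ge\eps$. There are at most $C\eps^{-1}\log(n/\eps)$ such indices, and $\sum_jt_j^2\le2\tau^2/\eps$. Take independent copies $X_j,X_j'$ of $X$, and let $\Phi$ be the odd contraction given by Lemma~\ref{lem:2.3} for
\[
N=\sum_j\big(t_jX_j-t_jX_j'\big).
\]
Then $\err(\Phi)\le2\tau/\sqrt\eps$. Consider the closed symmetric convex set
\[
\mc S=\Big\{y:\ \Lambda\Big(\pm\frac{t_jy}{1+\eps}\Big)\le(1+2\eps)\frac{t_j^2n}{2}\ \text{ for all $j$ and both signs}\Big\}.
\]
Lemma~\ref{lem:5.1} for $X$ and for $-X$, together with \eqref{eq:2.8} and Lemma~\ref{lem:2.4}, gives
\[
\E\left(\Lambda\Big(\pm\frac{t_j\Phi(G)}{1+\eps}\Big)-(1+\eps)\frac{t_j^2n}{2}\right)_+\le C\big(t_j^4n+t_j^2\sqrt n\big).
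\]
By Markov's inequality and a union bound,
\[
\PP(\Phi(G)\notin\mc S)\le\frac{C}{\eps^2}\Big(\tau^2+\frac{\log(n/\eps)}{\sqrt n}\Big).
\]

Let $\sigma\in(0,1)$ be a parameter. If $\tau$ is small and $n$ is large in terms of $\eps$ and $\sigma$, then Lemma~\ref{lem:2.2} provides an odd contraction $\tilde\Phi$ with values in $\mc S$ and $\err(\tilde\Phi)\le\sigma$. Apply Lemma~\ref{lem:2.5} to $(I-\tilde\Phi)/2$. We obtain $\Gamma=M+R$, where the columns of $M$ lie in $\mc S$ and $\E\op{R}\le C\sigma^{1/8}\sqrt n$.

To transfer this to $U_0$ without losing a constant factor, split the columns into at most $C/\eps^2$ blocks, each of size $k\le\eps^2n$. For each block, take conditional expectations as in \eqref{eq:2.7}, where now $a_{n,k}\ge(1-\eps)\sqrt n$. Since $\mc S$ is convex, this writes the corresponding block of $U_0$ as a matrix with columns in $\mc S/((1-\eps)\sqrt n)$, plus an error of expected norm at most $C\sigma^{1/8}$. Combining the blocks gives a matrix $M_0$ with
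\[
\E\op{U_0-M_0}\le C\eps^{-2}\sigma^{1/8}.
\]
We choose $\sigma$ so that the right side is at most $\beta/4$, and apply Markov's inequality.

Every column $v$ of $M_0$ satisfies $\Lambda(\pm\lambda_jv)\le(1+C\eps)\lambda_j^2/2$, where $\lambda_j=\frac{1-\eps}{1+\eps}\,t_j\sqrt n$. For each $\lambda$ as in \eqref{eq:5.2} there is $j$ with $|\lambda|\le\lambda_j\le(1+\eps)|\lambda|$. So \eqref{eq:5.2} follows from the monotonicity of $\Lambda$ along rays.
\end{proof}

\subsection{Completion of the proof}\label{subsec:5.3}

\begin{proof}[Proof of Theorem~\ref{thm:1.3}]
By \eqref{eq:2.2}, every unit vector satisfies the required bounds for $|\lambda|\le\eps$. Since we are free to decrease $c_\eps$, we may assume that $n$ is large in terms of $\eps$.

Let $\beta>0$ be small in terms of $\eps$. Fix $U_0$ for which the conclusions of Lemmas~\ref{lem:4.4} and~\ref{lem:5.2} both hold. Apply Proposition~\ref{prop:3.3} to $U_0$ and $M_0$, with the admissible norm from Proposition~\ref{prop:4.3}. Let $\Theta$ be the set of columns of the resulting matrix $U$. As $\op{U-U_0}\le C\sqrt\beta$, Lemma~\ref{lem:4.4} gives the lower bound for all $\theta\in\Theta$.

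Each $\theta\in\Theta$ has the form $\alpha v+w$, where $\alpha\in[0,1]$, $v$ is a column of $M_0$, and $\|w\|_X\le C\sqrt\beta\log(1/\beta)\le\eps$. Let $\eps\le|\lambda|\le c\tau\sqrt n$. Convexity and monotonicity of $\Lambda$, followed by \eqref{eq:5.2} and \eqref{eq:2.3}, give
\[
\Lambda(\lambda\theta)\le(1-\eps)\,\Lambda\Big(\frac{\lambda v}{1-\eps}\Big)+\eps\,\Lambda\Big(\frac{\lambda w}{\eps}\Big)\le(1+C\eps)\frac{\lambda^2}{2}.\qedhere
\]
\end{proof}

\section{Remarks on the position of the body and the size of the correction}\label{sec:6}

The theorem of Letwin and Mikulincer holds in every position, with $9/10$ replaced by any fixed proportion below one. In that generality the proportion cannot tend to one with bounded constants.

\begin{proposition}\label{prop:6.1}
For $0\le k<n$ there is a symmetric convex body $K\subset\R^n$ of volume one with the following property. If $X$ is uniform on $K$, then every orthonormal set of $n-k$ vectors contains a vector $\theta$ with
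\[
\frac{\|\theta\|_{X,n}}{\sqrt n}\ge c\sqrt{\frac{n}{k+1}}\;\|\theta\|_{X,2}.
\]
\end{proposition}

\begin{proof}
The statement is invariant under dilation, so we ignore the volume. Let $P$ project onto the first $k+1$ coordinates. Put $T=P+n^{-1/2}(I-P)$ and $K=TB_1^n$. Then $\|\theta\|_{X,2}\le C|T\theta|/n$, while $\|\theta\|_{X,n}\ge c\|T\theta\|_\infty$ by \eqref{eq:2.4}.

For any $n-k$ orthonormal vectors, the numbers $|P\theta|^2$ add up to at least one. So one of the vectors has $|P\theta|\ge n^{-1/2}$. For this vector, $|T\theta|\le2|P\theta|$ and $\|T\theta\|_\infty\ge|P\theta|/\sqrt{k+1}$, and the claim follows.
\end{proof}

What remains true in an arbitrary position is the affine form of Theorem~\ref{thm:1.1}. Every centered convex body admits $n$ uncorrelated linear functionals of variance one that satisfy \eqref{eq:1.1} with $L_K$ replaced by $1$.

Finally, we have not determined the optimal dependence on $\eta$ in Theorem~\ref{thm:1.2}. For the isotropic cross-polytope, \eqref{eq:2.4} gives $\|\theta\|_X\ge c\sqrt n\,\|\theta\|_\infty$. For fixed $L\ge1$ and large $n$, a random unit vector is, with high probability, at distance at least $e^{-CL^2}$ from the cube $[-L/\sqrt n,L/\sqrt n]^n$. Hence the factor $\log(1/\eta)$ cannot be replaced by anything of smaller order than $\sqrt{\log(1/\eta)}$. We do not know whether that order can be attained.

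\end{document}
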